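\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Exact monotonicity and critical dimensions for\\[1mm] mixed state entanglement in deformed field theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We analyze the entanglement wedge cross section (EWCS) and the holographic entanglement negativity (HEN) of two parallel strips in a $T\bar T$ deformed CFT$_d$, dual to an AdS$_{d+1}$ black brane with a finite cutoff. No expansion in the deformation or the temperature is made. We prove that both measures, and the mutual information, decrease with the deformation for all widths, separations, temperatures and dimensions. This extends to charged and hyperscaling violating branes, and it fails for three strips. Temperature acts differently. The EWCS decreases with temperature for all configurations and cutoffs if and only if $d\le3$, and the HEN does so if and only if $d\le4$. In particular, heating a four dimensional theory can raise the EWCS above its vacuum value.
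\end{abstract}

\tableofcontents

\section{Introduction}

The entanglement entropy of a mixed state does not isolate the correlations between two of its parts, so other measures are needed. In holographic theories several of them are built from Ryu--Takayanagi (RT) surfaces \cite{RT}. The EWCS is the proposed dual of the entanglement of purification \cite{EoP} and computes half the reflected entropy \cite{DF}. For the negativity of strips, a linear combination of RT areas was proposed in \cite{HEN}. We refer to this combination as the HEN.

The $T\bar T$ deformation \cite{TT} and its higher dimensional version are described holographically by a finite radial cutoff \cite{cutoff}. In $d=2$, where the geodesics are elementary, the EWCS was found to decrease with the deformation \cite{Ota,AK}, and the negativity was studied in \cite{Basu}. In higher dimensions a decrease of the EWCS and the mutual information was observed at zero temperature through numerics and expansions \cite{KOP}. The entropy and mutual information at finite temperature were expanded in \cite{EA}. Pant and Parihar \cite{PP} computed the HEN, and the EWCS of equal strips, in regimes with widely separated scales. They concluded that deformation and temperature act alike, both reducing the two measures. Without a cutoff, a decrease with temperature had been reported for the mutual information in \cite{FKK} and for the EWCS in \cite{BMV}. The EWCS of unequal strips was computed numerically in \cite{Liu}.

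These works leave open what happens between the limiting regimes. Here we settle the question of monotonicity. For two parallel strips of arbitrary widths and separation, at arbitrary cutoff and temperature, we establish the following.
\begin{center}
\begin{tabular}{lcc}
\hline
& always decreases with deformation & always decreases with temperature\\
\hline
EWCS & for every $d\ge2$ & if and only if $d\le3$\\
HEN & for every $d\ge2$ & if and only if $d\le4$\\
mutual information & for every $d\ge2$ & if $d\le4$\\
\hline
\end{tabular}
\end{center}
Each decrease is strict as long as the quantity is nonzero. Thus the conclusion of \cite{PP} about the deformation holds exactly, while its thermal counterpart holds only in low dimensions. A related dependence on dimension is known for the entropy of a single wide strip, whose thermal area term changes sign between $d=6$ and $d=7$ \cite{GOR}. The thresholds found here are lower.

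The article is arranged as follows. Section \ref{sec:rev} recalls the setup. In section \ref{sec:ew} we derive an exact formula for the EWCS of unequal strips and determine its dependence on the cutoff and the temperature. Section \ref{sec:hen} treats the HEN, and section \ref{sec:sum} contains a discussion. Three inequalities for a function of one variable are proved in the appendix.

\section{Review of earlier work}\label{sec:rev}

\subsection{Holographic dual of $T\bar T$ deformed CFT$_d$}

The thermal state is dual to the region $z\ge z_c$ of the black brane \cite{cutoff,EA}
\begin{equation}\label{brane}
ds^2=\frac{R^2}{z^2}\Big(-f\,dt^2+d\mathbf x^2+\frac{dz^2}{f}\Big),\qquad f=1-\mu z^d,\qquad \mu=z_h^{-d},
\end{equation}
with $0<z_c<z_h$. The deformation parameter is proportional to $z_c^d$. As in \cite{PP}, the temperature is $T=d/(4\pi z_h)$, so the deformation is varied at fixed $z_h$.

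The strips $A_1,A_2$ have widths $l_1,l_2>0$, separation $D\ge0$ and transverse size $L\to\infty$. We write
\begin{equation}
n=d-1,\qquad \ell=l_1+l_2+D,\qquad \Delta=\tfrac12|l_1-l_2|,
\end{equation}
and give all entanglement measures in units of $R^{d-1}L^{d-2}/4G_N$.

\subsection{Holographic entanglement entropy}

The area of a surface extended along the transverse directions is the length of a curve in the metric
\begin{equation}\label{eff}
z^{-2n}\Big(dx^2+\frac{dz^2}{f}\Big)=w^2dx^2+h^2dw^2,\qquad w=z^{-n},\qquad h=\frac{z}{n\sqrt f}\equiv H(w^2).
\end{equation}
Until we vary the temperature, the only property of the background that we need is
\begin{equation}\label{C}
H'<0,\qquad (\ln H)''\ge0 .
\end{equation}
This holds whenever $-z\partial_z\ln f$ is nonnegative and nondecreasing, as it is for \eqref{brane}. Indeed $\ln h$ is then increasing and convex in $\ln z$, which is decreasing and convex in $w^2$.

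Let $r$ be proper radial distance, $dr=h\,dw$. By \eqref{C}, $w(r)$ is convex, so the curvature $-w''/w$ is negative. From any compact range of $r$ we may extend $w$ to a positive convex function on the real line. The result is a complete, simply connected surface of nonpositive curvature. On such a surface every geodesic is the unique shortest curve between its endpoints, and the distance between points of two geodesic segments is a jointly convex function of their arclength parameters \cite{BH}.

A geodesic has conserved momentum $p=w^2dx/ds=z_*^{-n}$, where $z_*$ is its turning point. We label the points of its right half by $k$ or $\theta$, where
\begin{equation}\label{geo}
p=w\cos\theta,\qquad k=w\sin\theta,\qquad ds=h\,dk,\qquad dx=h\,d\theta .
\end{equation}
A subscript $c$ denotes the value at the cutoff. The horizontal distance from the turning point is $X=\int_0^\theta h\,d\theta'$, and a strip has width and entropy
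\begin{equation}\label{lS}
l=2X_c,\qquad S=2\int_0^{k_c}H(p^2+k^2)\,dk .
\end{equation}
The first variation of length gives the standard relation
\begin{equation}\label{HJ}
dS=p\,dl+2\sin\theta_c\,dr_c .
\end{equation}

It is convenient to introduce
\begin{equation}\label{J}
G(p,k)=-2\int_0^kH'(p^2+k'^2)\,dk',\qquad J(p,k)=H(p^2+k^2)+k\,G(p,k).
\end{equation}
Direct differentiation, with $p$ and $k$ as independent variables, yields
\begin{equation}\label{ids}
\partial_kJ=G,\qquad \partial_k\frac Jk=-\frac{h}{k^2},\qquad -\partial_pX=G+\frac{kh}{w^2},\qquad \partial_kX=\frac{ph}{w^2}.
\end{equation}
Since $dk_c/dp=-p/k_c$, we get $dl/dp=-2J(p,k_c)/k_c<0$. Hence $l$ increases from $0$ to $\infty$ as the turning point moves from the cutoff to the horizon, and
\begin{equation}\label{rho}
\rho(l)\equiv-S''(l)=-\frac{dp}{dl}=\frac{k_c}{2J(p,k_c)}>0 .
\end{equation}
The mutual information is $I=\max(\mathcal I,0)$, where
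\begin{equation}
\mathcal I=S(l_1)+S(l_2)-S(D)-S(\ell).
\end{equation}

\section{Entanglement Wedge Cross Section}\label{sec:ew}

If $\mathcal I\le0$ the entanglement wedge is disconnected and $E_W=0$. Otherwise it lies between the geodesic arcs $\gamma_D$ and $\gamma_\ell$ of widths $D$ and $\ell$, and $E_W$ is the distance between them.

\subsection{Exact expression for unequal strips}

We show that in the connected phase
\begin{equation}\label{EW}
E_W=\min_{k\ge0}\mathcal W(k),\qquad \mathcal W(k)=\int_D^\ell\kappa(l,k)\,dl-k\Delta ,
\end{equation}
where, with $p=p(l)$ and $k_c=k_c(l)$,
\begin{equation}\label{kappa}
\kappa(l,k)=\begin{cases}\rho(l)\,J(p,k)=\dfrac{k_c}{2}\dfrac{J(p,k)}{J(p,k_c)},& k\le k_c,\\[3mm] k/2,&k\ge k_c .\end{cases}
\end{equation}

The function $J$ is convex in $k$ and $kG<J$, so $\kappa$ is convex in $k$ with slope in $[0,\frac12]$. For a given $k$ it has a kink for at most one $l$. Therefore $\mathcal W$ is convex and continuously differentiable. Moreover $\mathcal W'(0)=-\Delta\le0$, while $\mathcal W'=\min(l_1,l_2)>0$ for $k\ge k_c(\ell)$. The minimum is thus attained at a stationary point $k<k_c(\ell)$.

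For this $k$, set $l_0=D$ if $k\le k_c(D)$, and otherwise define $l_0>D$ by $k_c(l_0)=k$. Put $p_1=p(l_0)$ and $p_2=p(\ell)$. Stationarity and \eqref{J} give
\begin{equation}\label{stat}
\Delta=\frac{l_0-D}{2}+\int_{p_2}^{p_1}G(p,k)\,dp,\qquad \mathcal W(k)=\int_{p_2}^{p_1}H(p^2+k^2)\,dp .
\end{equation}

Center $\gamma_\ell$ at $x=0$ and $\gamma_D$ at $x=\Delta$. The point
\[
w^2=p_1^2+k^2,\qquad x=\Delta+X(p_1,k)-\tfrac12(l_0-D)
\]
lies on $\gamma_D$, and it is the right endpoint if $l_0>D$. Let $\Gamma$ be the geodesic of momentum $k$ that descends from this point. Parametrized by $w^2=p^2+k^2$, it has $ds=h|dp|$ and $dx=kh|dp|/w^2$. By \eqref{stat} and \eqref{ids}, when $p=p_2$ it has length $\mathcal W(k)$ and has reached
\[
x=X(p_1,k)+\int_{p_2}^{p_1}\Big(G+\frac{kh}{w^2}\Big)dp=X(p_2,k),
\]
which is a point of $\gamma_\ell$.

In the orthonormal $(x,r)$ frame the tangent of $\Gamma$ is $(k,-p)/w$, and that of an arc of momentum $p$ is $(p,k)/w$. So $\Gamma$ is orthogonal to $\gamma_\ell$, and also to $\gamma_D$ if $l_0=D$. If $l_0>D$, its inner product with the forward tangent of $\gamma_D$ is $[k\,p(D)-p_1k_c(D)]/w_c^2>0$. Sliding the foot back along $\gamma_D$ then increases the distance. In both cases the first order conditions for a minimum hold, and convexity of the distance makes the minimum global. A shortest connection meets the arcs only at its ends, so $\Gamma$ lies in the wedge. This proves \eqref{EW}.

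As a check, take equal strips of width $l$, for which $k=0$. For $\ell\ll z_c$ one has $\kappa(l',0)\simeq w_cl'/4h_c$. This gives $E_W\simeq(d-1)\sqrt{f(z_c)}\;l(l+D)/2z_c^d$, which agrees with the leading large deformation term of \cite{PP}.

\subsection{Dependence on the deformation}

\subsubsection{Two strips}\label{sec:two}

We need two consequences of \eqref{C}:
\begin{equation}\label{TP}
\partial_pJ(p,k)\le0,\qquad \partial_p\frac{J(p,k)}{J(p,k')}\ge0\quad\text{for }k<k' .
\end{equation}
The first holds because $H$ and $-H'$ are both decreasing. For the second, write
\[
\frac{G(p,k)}{H(p^2+k^2)}=2\int_0^k\Big[-\frac{H'}{H}\Big](p^2+u^2)\;\frac{H(p^2+u^2)}{H(p^2+k^2)}\,du .
\]
By log-convexity, both factors in the integrand are nonincreasing in $p$. The same is then true of $\partial_k\ln J=(k+H/G)^{-1}$, and we integrate this from $k$ to $k'$.

Now increase $z_c$ at fixed $l$, and mark the new values by a hat. The integral $l=2\int_0^{\theta_c}H(p^2/\cos^2\theta)\,d\theta$ must stay constant. If $\hat p\ge p$, its range would shrink and its integrand would not grow. Hence $\hat p<p$. The integrand therefore grows, which forces $\hat\theta_c<\theta_c$. Since $k_c=p\tan\theta_c$, we have
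\begin{equation}
\hat p<p,\qquad \hat k_c<k_c .
\end{equation}
Because $J/k$ is strictly decreasing in $k$, \eqref{rho} and \eqref{TP} give
\begin{equation}\label{rhoz}
\hat\rho(l)<\rho(l)\qquad\text{for all }l>0 .
\end{equation}
In the same way, for $k<\hat k_c$,
\[
\hat\kappa=\frac{\hat k_c}{2}\frac{J(\hat p,k)}{J(\hat p,\hat k_c)}\le\frac{\hat k_c}{2}\frac{J(p,k)}{J(p,\hat k_c)}<\frac{k_c}{2}\frac{J(p,k)}{J(p,k_c)}=\kappa .
\]
For $\hat k_c\le k<k_c$ we have $\hat\kappa=k/2<\kappa$, and for $k\ge k_c$ the kernels agree. Evaluating $\hat{\mathcal W}$ at the minimizer $k<k_c(\ell)$ of $\mathcal W$ shows that \eqref{EW} strictly decreases.

It remains to exclude a jump from the disconnected to the connected phase. With $\sigma=\sin\theta_c$, \eqref{lS} becomes
\[
S=2w_c\,\sigma\int_0^1H\big(w_c^2[1-(1-u^2)\sigma^2]\big)\,du .
\]
The integrand is increasing and convex in $\sigma$, and so is $S$. Thus $\sigma$ is an increasing concave function of $S$. Suppose that $\mathcal I>0$, and abbreviate the four entropies as $S_1,S_2,S_D,S_\ell$. Since $S_\ell>S_1,S_2$,
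\[
\sigma(S_1)+\sigma(S_2)\ge\sigma(S_\ell)+\sigma(S_1+S_2-S_\ell)>\sigma(S_\ell)+\sigma(S_D).
\]
By \eqref{HJ}, $\partial\mathcal I/\partial z_c<0$ wherever $\mathcal I>0$. A connected wedge therefore remains connected when $z_c$ is reduced. We have shown the following.

\medskip\noindent\emph{For any two strips, in any dimension and at any temperature, $E_W$ and $I$ strictly decrease with $z_c$ while they are nonzero. Once they vanish they stay zero.}

\subsubsection{Charged and hyperscaling violating branes}

Only \eqref{C} was used above. Hyperscaling violating branes with exponents $\vartheta<d-1$ and $\zeta\ge1$ reduce to \eqref{eff} with $n=d-1-\vartheta$ and $f=1-(z/z_h)^{n+\zeta}$, so they are covered. This proves the decrease observed in \cite{KOP} and extends it to finite temperature.

The Reissner--Nordstr\"om brane with $d\ge3$ and $z_h=1$ has $f=1-(1+u)z^d+uz^{2d-2}$, where $0\le u\le d/(d-2)$. One finds
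\[
-f^2(z\partial_z)^2\ln f=z^{2d-2}\Big\{(1+u)\big[d^2z^{2-d}+u(d-2)^2z^d\big]-4u(d-1)^2\Big\}.
\]
The expression in braces decreases on $(0,1]$ and equals $[d-u(d-2)]^2$ at $z=1$. Hence $-z\partial_z\ln f$ increases from zero, and \eqref{C} holds up to and including extremality.

\subsubsection{Three strips}\label{sec:three}

The restriction to two strips is necessary. In pure AdS let $A_1$ have width $l$, and let $A_2$ consist of two strips of width $W$, one on each side of $A_1$ at distance $D>l$. An RT configuration joining $A_1$ to just one neighbor is never minimal, because $S$ is increasing. Comparing the remaining configurations, $I>0$ exactly when
\begin{equation}\label{three}
2S(D)<S(l)+S(l+2D)\quad\text{and}\quad 2S(D)-S(l)<2S(W)-S(2W+2D+l).
\end{equation}

In the undeformed theory $S(l)-S(D)\to-\infty$ as $l\to0$. We may therefore fix $l$ and $D$ so that the first inequality fails for all small $z_c$. On the other hand $S(l)=z_c^{1-n}s(l/z_c)$, where $s$ is strictly concave and $s(x)=x+o(x)$. For $W=z_c\to\infty$, \eqref{three} reduces to $2D<2l+2D$ and $0<2s(1)-s(2)$, which both hold.

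Thus, for a fixed large $W$, raising $z_c$ from zero to $W$ takes $I$ from zero to a positive value. The same happens to $E_W\ge I/2$. For three strips, the deformation can connect the wedge.

\subsection{Dependence on the temperature}\label{sec:T}

We return to \eqref{brane}. Let $\delta=\mu\,\partial_\mu$ at fixed $p$ and $\theta$. Along an arc, continued past the cutoff to $\theta=\pi/2$, define
\begin{equation}
q=\mu z_*^d,\qquad y=\cos^{d/n}\theta,\qquad m=\frac{qy}{2(1-qy)},\qquad \alpha=\frac{2n}{d}\in[1,2).
\end{equation}
Then $\delta h=mh$, $\delta m=m+2m^2$ and $\partial_\theta h=-h(1+dm)\tan\theta/n$. We also set
\begin{equation}
\begin{gathered}
Y=\delta X=\int_0^\theta hm\,d\theta',\qquad M=\int_0^\theta hm^2\,d\theta',\qquad B=h\cot\theta,\\
P=X+nB,\qquad N=P+dY,\qquad Q=\delta N-dY=Y+3dM+nmB .
\end{gathered}
\end{equation}
Here and below, $dm$, $dY$, $dM$ and $d\eta$ denote products with the dimension $d$. Since $pG=(X+dY)/n$, these quantities satisfy
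\begin{equation}\label{N}
\frac Jk=\frac{N}{np},\qquad \partial_\theta N=-\frac{nh}{\sin^2\theta},\qquad \partial_\theta\delta N=-\frac{nhm}{\sin^2\theta}.
\end{equation}
In particular $P$ and $Q$ are positive and decrease with $\theta$, while $Y$ increases. At $\theta=\pi/2$ we have $B=0$ and
\begin{equation}\label{F}
X=\frac{z_*}{n}F(q),\qquad F(q)=\int_0^{\pi/2}\frac{\cos^{1/n}\theta\,d\theta}{\sqrt{1-qy}}=\sum_{j\ge0}F_jq^j .
\end{equation}

Let a dot denote $\mu\,d/d\mu$ at fixed $l$, $z_c$ and $k$. Keeping $l=2X_c$ fixed gives
\begin{equation}\label{pdot}
\dot p/p=nY_c/N_c>0 .
\end{equation}
At fixed $k$ the angle changes by $\dot\theta=-\sin\theta\cos\theta\;\dot p/p$, whereas $\dot\theta_c=-\cot\theta_c\;\dot p/p$. Also, $N$ is $z_*$ times a function of $q$ and $\theta$, so $-p\,\partial_pN=(N+d\,\delta N)/n$ at fixed $\theta$. With
\[
\eta=\frac{Y_c}{P_c},\qquad \Phi(\theta)=\frac{\delta N+n^2\eta B}{N},
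\]
differentiation of $N/p$ gives
\begin{align}
\frac{\dot J}{J}&=\frac{P_c}{N_c}\big[\Phi(\theta)-d\eta\big],\label{Jdot}\\
-\frac{\dot\rho}{\rho}&=\frac{P_c}{N_c}\Big[\Phi(\theta_c)-d\eta+\frac{n^2\eta B_c\cot^2\theta_c}{N_c}\Big]
=\frac{P_cQ_c-d^2Y_c^2+n^2B_cY_c/\sin^2\theta_c}{N_c^2}.\label{rhodot}
\end{align}

\subsubsection{Decrease for $d\le3$}\label{sec:low}

The Cauchy--Schwarz inequality gives $XM\ge Y^2$, and so $PQ>3dY^2$. For $d\le3$, \eqref{rhodot} then implies $\dot\rho<0$. The function $\dot S(l)$ vanishes at $l=0$, increases by \eqref{pdot}, and is convex because $\dot S''=-\dot\rho$. Hence
\begin{equation}\label{Idot}
\dot{\mathcal I}\le\dot S(l_1)+\dot S(l_2)-\dot S(l_1+l_2)<0 ,
\end{equation}
and heating cannot connect the wedge.

By \eqref{Jdot} and \eqref{rhodot}, we have $\dot\kappa<0$ for all $k<k_c$ provided that $\Phi$ is nondecreasing. Define
\[
\varphi(\theta)=m+n\eta+\eta\,(1+dm)\sin^2\theta .
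\]
From \eqref{N},
\begin{equation}
\partial_\theta\Phi=\frac{nh}{N\sin^2\theta}(\Phi-\varphi),\qquad
\partial_\theta\big[N(\Phi-\varphi(0))\big]=\frac{nh}{\sin^2\theta}\big(\varphi(0)-\varphi\big).
\end{equation}
The quantity $N(\Phi-\varphi(0))=nB\,[m-m(0)]+O(\theta)$ vanishes at $\theta=0$. If $\varphi\le\varphi(0)$ everywhere, the second equation gives $\Phi\ge\varphi(0)\ge\varphi$, and the first gives $\partial_\theta\Phi\ge0$.

Since $\sin^2\theta=1-y^\alpha$, the condition $\varphi\le\varphi(0)$ reads
\[
\eta\,(1-y^\alpha)\Big(1+\frac{d-2}{2}\,qy\Big)\le\frac{q\,(1-y)}{2(1-q)} .
\]
Now $1-y^\alpha\le\alpha(1-y)$. Also $Y/P$ increases with $\theta$, so $\eta\le qF'/F$ for every cutoff. It therefore suffices that
\begin{equation}\label{suff}
\alpha\,[2+(d-2)q]\,(1-q)F'(q)\le F(q),\qquad 0<q<1 .
\end{equation}
For $d=2$ this says that $Y/X\le m(0)$ at $\theta=\pi/2$, which is clear from $m\le m(0)$. For $d=3$ it is proved in appendix \ref{app:3}.

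As $T$ grows, $k_c$ decreases by \eqref{pdot}. So $\kappa(l,k)$ strictly decreases until $k_c$ reaches $k$, and is constant afterwards. Together with \eqref{EW} and \eqref{Idot}, this gives the following.

\medskip\noindent\emph{For $d=2,3$, any two strips and any cutoff, $E_W$ strictly decreases with $T$ while it is nonzero. Once it vanishes it stays zero.}

\subsubsection{Increase for $d\ge4$}

Take equal strips and first set $z_c=0$. Then $E_W=r_T(D)-r_T(\ell)$, where
\begin{equation}\label{rT}
r_T(l)=\int_{z_*(l)}^{z_h}\frac{dz}{z^{d-1}\sqrt f}=\frac{z_*^{2-d}}{d-2}+K_d\,z_h^{2-d}+O(\mu z_*^2),\qquad
K_d=\frac{\sqrt\pi\,\Gamma(\frac2d-1)}{d\,\Gamma(\frac2d-\frac12)} .
\end{equation}
This small $z_*$ expansion follows by integrating the binomial series, as in \cite{BMV}. What matters here is that $K_4=0$ and $K_d>0$ for $d>4$.

By \eqref{F}, the temperature changes $z_*(D)$ by a relative amount $O(\mu D^d)$. The first term of \eqref{rT} then changes by $O(\mu D^2)$. At fixed $\ell$ and $T$ we obtain
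\begin{equation}\label{gain}
\lim_{D\to0}\big[E_W(T)-E_W(0)\big]=K_d\,z_h^{2-d}+r_0(\ell)-r_T(\ell),
\end{equation}
where $r_0(\ell)>0$ is the vacuum value.

The function $F$ diverges only logarithmically at $q=1$, by \eqref{v}. The relation $\ell=2z_*F(q)/n$ thus makes $1-q$ exponentially small in $\ell T$. Hence $r_T(\ell)=O(z_h^{2-d}\sqrt{1-q})\to0$ as $T\to\infty$, and \eqref{gain} is positive for large $T$.

Fix such a $T$ and then a sufficiently small $D>0$. Both wedges are connected, since $\mathcal I\to\infty$ as $D\to0$. Turning points and entropy differences are continuous at $z_c=0$, so these strict inequalities persist at small cutoff.

\medskip\noindent\emph{For every $d\ge4$ there are strips, a cutoff $z_c>0$ and a temperature for which $E_W(T)>E_W(0)>0$.}

\section{Holographic Entanglement Negativity}\label{sec:hen}

The prescription of \cite{HEN}, which is the one used in \cite{PP}, can be written as
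\begin{equation}\label{hen}
\mathcal E=\frac34\big[S(l_1+D)+S(l_2+D)-S(\ell)-S(D)\big]=\frac34\int_0^{l_1}\!du\int_0^{l_2}\!dv\;\rho(D+u+v).
\end{equation}
Adjacent subsystems correspond to $D=0$, since $S(0)=0$ at finite cutoff. For disjoint subsystems the identification with the negativity is proposed for $D\ll l_1,l_2$. For every $D$, \eqref{hen} is $3/4$ of the mutual information conditioned on the gap, so the results below also apply to that quantity.

\subsection{Dependence on the deformation}

Inserting \eqref{rhoz} in \eqref{hen} gives the result at once.

\medskip\noindent\emph{For adjacent or disjoint strips, in any dimension and at any temperature, $\mathcal E$ strictly decreases with $z_c$. This also holds for the charged and hyperscaling violating branes above.}

\subsection{Dependence on the temperature}

\subsubsection{Decrease for $d\le4$}

We showed $\dot\rho<0$ for $d\le3$ in section \ref{sec:low}. For $d=4$, note that $PQ-d^2Y^2$ decreases with $\theta$. For any cutoff it is therefore bounded below by its value at $\theta=\pi/2$:
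\begin{equation}\label{four}
P_cQ_c-16Y_c^2\ \ge\ \frac{z_*^2}{9}\Big[F\,(4\delta^2F-3\delta F)-16(\delta F)^2\Big],\qquad \delta=q\,\partial_q .
\end{equation}
Appendix \ref{app:4} shows that the bracket is positive for $0<q<1$. By \eqref{rhodot}, $\dot\rho<0$, and \eqref{Idot} again applies.

\medskip\noindent\emph{For $d=2,3,4$, any two strips and any cutoff, $\mathcal E$ and $\mathcal I$ strictly decrease with $T$.}

\subsubsection{Increase for $d\ge5$}

We look for a counterexample inside the regime $D\ll l_1,l_2$. At $z_c=0$, $p$ is $l^{-n}$ times a function of $\mu l^d$, so $\dot p=[np+l\,p'(l)]/d$. Set $z_h=1$ and define
\begin{equation}
\Omega(l)=n(p-1)\,l-(n-1)\int_1^{p}l(\tilde p)\,d\tilde p .
\end{equation}
Then $\Omega'=np+l\,p'-n$, so $\dot S$ equals $\Omega/d$ up to an affine function of $l$. Affine terms cancel in \eqref{hen}. Moreover $\Omega\to0$ as $l\to\infty$, because $l$ diverges only logarithmically at $p=1$. Hence
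\begin{equation}
\lim_{l_1,l_2\to\infty}\dot{\mathcal E}=-\frac{3}{4d}\,\Omega(D).
\end{equation}

Choose $D$ so that $p(D)=4$. By \eqref{F}, $l=\frac2n\sum_jF_j\,p^{-a_j}$ with $a_j=(1+jd)/n$. Therefore
\begin{equation}\label{five}
-\Omega(D)=\frac{2(n-1)}{n}\sum_{j\ge0}F_je_j,\qquad e_j=\int_1^4p^{-a_j}dp-\frac{3n}{n-1}\,4^{-a_j}.
\end{equation}
Appendix \ref{app:5} shows that this sum is positive for all $d\ge5$. For any sufficiently wide strips, $\mathcal E$ thus increases between two nearby temperatures. By continuity it also does so at small $z_c>0$.

\medskip\noindent\emph{For every $d\ge5$ there are strips with arbitrarily small $D/l_{1,2}$, and a cutoff $z_c>0$, for which heating increases $\mathcal E$.}

\section{Summary and Discussion}\label{sec:sum}

We expressed the EWCS and the HEN of two arbitrary parallel strips through the kernels $\kappa$ and $\rho$. Both kernels decrease with the cutoff because of the single condition \eqref{C}. The reduction of entanglement seen perturbatively in \cite{PP} is therefore exact, and it holds in a wider class of backgrounds. It is a property of the two-strip configuration, as section \ref{sec:three} shows.

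The response to temperature depends on the dimension. The EWCS is always monotonic precisely for $d\le3$, and the HEN precisely for $d\le4$. In $d=4$ there are strips for which heating raises the EWCS while lowering both the HEN and the mutual information.

All statements concern the leading order holographic formulas. We varied the deformation at fixed $z_h$, that is, at fixed entropy density, and have not treated variations at fixed local temperature $T/\sqrt{f(z_c)}$. The thermal results hold for either notion of temperature, since each increases with the other at fixed $z_c$. We have not determined the exact thermal threshold for the mutual information, or for the HEN restricted to adjacent strips. It would also be interesting to know whether the decrease with deformation holds for any two convex regions.

\appendix
\section{Numerical coefficients}

The coefficients in \eqref{F} are
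\begin{equation}
F_j=\frac{(1/2)_j}{j!}\,C(a_j),\qquad C(a)=\int_0^{\pi/2}\cos^a\theta\,d\theta=\frac{\sqrt\pi\,\Gamma(\frac{a+1}{2})}{2\,\Gamma(\frac a2+1)} .
\end{equation}
We use the values $C(\frac14)\simeq1.34995$, $C(\frac12)\simeq1.19814$ and $C(\frac32)\simeq0.87402$.

Changing the variable to $y$ gives $F=\frac\alpha2\int_0^1[(1-y^\alpha)(1-qy)]^{-1/2}dy$. Hence $F_j=\sqrt\alpha\,v_j/(2j+1)$, where $v_j$ is the average of
\[
g(y)=\sqrt{\frac{\alpha(1-y)}{1-y^\alpha}}
\]
over $(0,1)$ with the normalized weight proportional to $y^j(1-y)^{-1/2}$.

For $1\le\alpha\le2$, the binomial series shows that $1-g^{-2}$ has nonnegative coefficients in powers of $1-y$ and no constant term. So $g=\sum_ig_i(1-y)^i$ with $g_0=1$ and $g_i\ge0$, and
\[
v_j=\sum_{i\ge0}g_i\,\frac{(1/2)_i}{(j+3/2)_i}.
\]
Each term is nonincreasing and log-convex in $j$, so $v_j$ has both properties. Finally, $g$ increases with $\alpha$, and $v_0=\pi/\sqrt8<10/9$ at $\alpha=2$. Thus
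\begin{equation}\label{v}
F_j=\frac{\sqrt\alpha\;v_j}{2j+1},\qquad \frac{10}{9}>v_0\ge v_1\ge\dots\ge1,\qquad v_j^2\le v_{j-1}v_{j+1}.
\end{equation}

\subsection{The inequality for $d=3$}\label{app:3}

Condition \eqref{suff} is the nonnegativity of $3F-4(2+q)(1-q)F'=\sum_jb_jq^j$, where
\[
b_0=3F_0-8F_1,\qquad b_j=(4j+3)F_j+4(j-1)F_{j-1}-8(j+1)F_{j+1}.
\]
Here $F_0=C(\frac12)$, $F_1=\pi/8$, $F_2=\frac{15}{56}C(\frac32)$ and $F_3=\frac16$. These give $b_0>0.452$, $b_1>-0.998$ and $b_2>0.145$. For $j\ge3$, \eqref{v} gives
\[
b_j\ge F_j\Big(3-\frac{4}{2j-1}-\frac{8}{2j+3}\Big)>0,\qquad F_j\ge\frac{2}{\sqrt3\,(2j+1)} .
\]
The series is therefore bounded below by the convex polynomial
\[
\Pi(q)=0.452-0.998q+0.145q^2+0.21q^3+0.21q^4+0.2q^5+0.18q^6+0.17q^7 .
\]
We have $\Pi(0.6)>0.0066$ and $-0.147<\Pi'(0.6)<0$, so $\Pi>0$ on $[0,0.6]$. For $q\ge0.6$ we have $\Pi''>4$, so $\Pi>0.0066-0.147^2/8>0$.

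\subsection{The inequality for $d=4$}\label{app:4}

The bracket in \eqref{four} has no constant term. After symmetrization, its coefficient of $q^s$ is
\[
\frac\alpha2\sum_{i+j=s}v_iv_j\,\frac{4s^2-3s-40ij}{(2i+1)(2j+1)} .
\]
At fixed $s$, log-convexity makes $v_iv_j$ a nonincreasing function of the product $ij$. The numerator is one as well. By Chebyshev's sum inequality with weights $1/[(2i+1)(2j+1)]$, it suffices to prove positivity with $v_iv_j$ replaced by $1$.

Using $4ij=(2i+1)(2j+1)-(2s+1)$ and partial fractions, that sum equals $R_st_s/(s+1)$, where
\[
R_s=4s^2+17s+10,\qquad t_s=\sum_{j=0}^s\frac1{2j+1}-\frac{10(s+1)^2}{R_s}.
\]
For $s=1,2,3,4$ one finds $R_st_s=\frac43,\ 2,\ \frac{272}{105},\ \frac{1196}{315}$. For $s\ge5$,
\[
t_s-t_{s-1}=\frac{s\,(16s^3-76s^2+31s+69)}{(2s+1)R_sR_{s-1}}>0 .
\]
Every coefficient with $s\ge1$ is therefore positive.

\subsection{The inequality for $d\ge5$}\label{app:5}

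For $d=5$, \eqref{five} gives
\[
e_j=\frac{4-(5j+1)\,2^{-(5j-3)/2}}{5j-3}.
\]
Thus $e_0>-0.3906$, $e_1=\frac12$, $e_2>0.4325$, $e_3=\frac5{16}$ and $e_4>0.2318$. For $j\ge5$ we have $e_j>3.98/(5j-3)$. We use $F_0=C(\frac14)<1.351$, $F_1=\frac12C(\frac32)>0.437$, and $F_j\ge\sqrt{8/5}/(2j+1)$ for $j\ge2$. The tail is bounded by a telescoping sum,
\[
\sum_{j\ge5}F_je_j>0.5034\sum_{j\ge5}\frac{1}{(j-0.55)(j+0.45)}>0.1131 .
\]
Altogether,
\[
\sum_jF_je_j>-0.5278+0.2185+0.1094+0.0564+0.0325+0.1131>0 .
\]

For $d\ge6$ we have $3n/(n-1)\le\frac{15}4$ and $j<a_j\le(6j+1)/5$. First,
\[
e_0=-\frac{n}{n-1}\big(1-4^{-1/n}\big)\ge-\frac54\big(1-4^{-1/5}\big)>-0.303 .
\]
Next put $t=2^{1-a_1}\in(\frac34,1)$. The inequality $1-t^2\ge-2t\ln t$ gives $e_1\ge t\ln4-\frac{15}{16}t^2$. This concave function exceeds $0.44$ at both ends of the interval, so $e_1>0.44$. For $j\ge2$,
\[
e_j\ge\frac{5}{6j-4}\big(1-4^{-(6j-4)/5}\big)-\frac{15}{4}\,4^{-j}.
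\]
This gives $e_2>0.32$, and $e_j>5/(6j)$ for $j\ge3$. Indeed, at $j=3$ the two exponential terms total less than $0.067$, while $\frac5{6j-4}-\frac5{6j}>0.079$. With each further step the former falls by a factor of at least $4$ and the latter by a factor less than $2$.

Since $\sum_{j\ge3}5/[6j(2j+1)]>5/36$, \eqref{v} yields
\[
\frac1{\sqrt\alpha}\sum_jF_je_j>-\frac{10}{9}(0.303)+\frac{0.44}{3}+\frac{0.32}{5}+\frac5{36}>0 .
\]

\end{document}
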